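\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\title{Sharp localization and temperature chaos for continuum directed polymers on diamond hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
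I study the low-temperature path measure of the continuum directed random polymer on the diamond hierarchical lattice with branching number $b$ and segmenting number $s>b$. Clark showed that this measure concentrates on one coarse-grained path of any fixed generation as $\beta\to\infty$. I locate, up to a bounded number of generations, the point at which this concentration fails. At that point the Gibbs weights converge to those of independent two-level systems with Poisson distributed gaps, for every $b<s$. I also give necessary and sufficient conditions for the polymers at two temperatures to choose the same path, and for them to choose independent paths. Both thresholds are explicit in terms of the standard deviation of the free energy.
\end{abstract}

\section{Introduction}

The continuum directed random polymer of Alberts, Khanin and Quastel~\cite{AKQ} is a Brownian path reweighted by a space-time white noise. Clark~\cite{Clark} built its counterpart on the diamond hierarchical lattice with $b<s$. It is a Gaussian multiplicative chaos $M_\beta$ on a space $\Gamma$ of directed paths, whose total mass has the limit law found in~\cite{ACK}. Let $Q_\beta=M_\beta/M_\beta(\Gamma)$, and let $\Gamma_n$ be the set of coarse-grained paths of generation $n$. Clark's strong disorder theorem \cite[Theorem 1.15]{Clark}, modeled on work of Lacoin and Moreno~\cite{LM} for discrete polymers, states that as $\beta\to\infty$
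\begin{equation}\label{Old}
M_\beta(\Gamma)\longrightarrow 0\qquad\text{and}\qquad \max_{p\in\Gamma_n}Q_\beta(p)\longrightarrow 1\quad\text{for each fixed }n,
\end{equation}
both in probability. This does not say how many generations are localized, what the measure looks like where localization ends, or whether the favorite path settles down as $\beta$ grows. This article answers these three questions.

The answers confirm the droplet picture of Fisher and Huse~\cite{FH} for this model. In that picture, thermal fluctuations come from rare, nearly degenerate excitations, and a small change of temperature reorganizes the polymer. Da Silveira and Bouchaud~\cite{dSB} studied the second effect on diamond lattices by non-rigorous methods. The closest rigorous results that I know concern Euclidean models. Das and Zhu~\cite{DZ} proved pointwise localization for the polymer of~\cite{AKQ}. Ganguly and Hammond~\cite{GH}, building on Chatterjee~\cite{Chatterjee}, located the onset of chaos under perturbations of the \emph{disorder} in Brownian last passage percolation. Ganguly, Ginsburg and Himwich~\cite{GGH} proved that the free energies of the polymer of~\cite{AKQ} decouple when $\beta'\gg\beta\gg1$, and they conjectured a sharp threshold in that setting. The proofs below use no exact solvability.

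\subsection{Overview of the low-temperature behavior}

Throughout, $2\le b<s$ are fixed. The symbols $\lesssim$, $\asymp$, $c$, $C$ involve positive constants that do not depend on the temperatures or on varying generations. Put
\[
\kappa=\sqrt{s/b},\qquad \h=1-\frac{\log b}{\log s},\qquad \beta_j=\kappa^{-j}\beta,\qquad\text{so that }\kappa^{2/\h}=s .
\]

\noindent\textbf{(A). The polymer measure}\smallskip\\
The edge set of the $n$th diamond graph is $E_n=(\{1,\dots,b\}\times\{1,\dots,s\})^n$. An edge $\e\in E_n$ has children $\e(i,l)\in E_{n+1}$, where $i$ is the branch and $l$ the segment. A path in $\Gamma_{n+1}$ is obtained from a path in $\Gamma_n$ by choosing a branch in each of its $s^n$ edges. Elements of $\Gamma_n$ are identified with subsets of the limiting path space $\Gamma$, which carries the uniform measure $\mu$.

Each $\e\in E_n$ is also a small copy of the diamond fractal. Let $\xi_\e$ be the integral of a white noise $\W$ over that copy, normalized to have variance one. Define $M^{(n)}_\beta$ by spreading the mass
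\begin{equation}\label{Approx}
M^{(n)}_\beta(p)=\frac1{|\Gamma_n|}\exp\Big\{\beta\kappa^{-n}\sum_{\e\in p}\xi_\e-\frac{\beta^2}{2}b^n\Big\}
\end{equation}
uniformly over each $p\in\Gamma_n$. By~\cite{Clark}, these measures form an $L^2$-bounded martingale for every $\beta$, and $M_\beta$ is its limit. All temperatures use the same noise.

\medskip
\noindent\textbf{(B). The fluctuation scale}\smallskip\\
Let $X_\beta=\log M_\beta(\Gamma)$, with mean $m(\beta)$ and standard deviation $\sigma(\beta)$. The following proposition is preparatory. Its lower bounds on $\sigma$ and the order of $\mathfrak f$ have discrete antecedents in~\cite{LM}.

\begin{proposition}\label{PropScale}
There is a $\theta\in(0,1)$ such that the following hold for $\beta\ge1$ and $j\ge0$.
\begin{enumerate}[(i).]
\item $\sigma(\beta)\ge\beta$ and $\kappa^j\sigma(\beta)\lesssim\sigma(\kappa^j\beta)\lesssim(\theta s)^{j/2}\sigma(\beta)$. In particular, $\sigma(\beta)\lesssim\beta^{1/\h-c}$.
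\item There is a function $\mathfrak f(\beta)\asymp\beta^{2/\h}$ with $\mathfrak f(\kappa\beta)=s\,\mathfrak f(\beta)$ such that $\|X_\beta+\mathfrak f(\beta)\|_k\le C_k\sigma(\beta)$ for every $k<\infty$.
\end{enumerate}
\end{proposition}

\noindent\textbf{(C). The end of localization}\smallskip\\
Define the mean entropy of the coarse-grained polymer by
\[
H_n(\beta)=-\E\sum_{p\in\Gamma_n}Q_\beta(p)\log Q_\beta(p).
\]

\begin{definition}
For $\lambda\ge0$, let $\{t_i\}$ be a Poisson process of rate $\lambda$ on $(0,\infty)$. Since $\sum_i e^{-t_i}<\infty$ a.s., the product of the two-point probability measures $\big(\frac1{1+e^{-t_i}},\frac1{1+e^{t_i}}\big)$ is purely atomic. Let $\mathbf D_\lambda$ be the sequence of its atom sizes in decreasing order.
\end{definition}

\begin{theorem}\label{ThmLoc}\leavevmode
\begin{enumerate}[(i).]
\item For all $\beta>0$ and $n\ge1$, \ $H_n(\beta)\asymp s^n/\max\{1,\sigma(\beta_n)\}$.
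\item Let $\beta\to\infty$ and let $n$ vary so that $H_n(\beta)\to H<\infty$. Then the decreasing rearrangement of $\{Q_\beta(p)\}_{p\in\Gamma_n}$ converges in law in $\ell^1$ to $\mathbf D_\lambda$, where $\lambda=6H/\pi^2$.
\item As $\beta\to\infty$,
\[
\sup_{n\ge1}\Big|\,\E\max_{p\in\Gamma_n}Q_\beta(p)-2^{-6H_n(\beta)/\pi^2}\Big|\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorLoc}
Let $n_c(\beta)$ be the least $n$ with $s^n\ge\max\{1,\sigma(\beta_n)\}$. As $\beta\to\infty$ with $n=n(\beta)\geq 1$, the variable $\max_{p\in\Gamma_n}Q_\beta(p)$ tends to $1$ in probability if and only if $n-n_c\to-\infty$. It tends to $0$ in probability if and only if $n-n_c\to+\infty$. Moreover, for large $\beta$,
\[
\frac{\h}{2+\h}\log_\kappa\beta\;\le\; n_c(\beta)\;\le\;\Big(\frac13-c\Big)\log_\kappa\beta .
\]
\end{corollary}

\noindent\textbf{(D). Temperature chaos}\smallskip\\
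For $1\le\beta<\beta'$ define
\[
\delta=\log(\beta'/\beta),\qquad\bar\delta=\min\{\delta,1\},\qquad\delta_c=\sigma(\beta)\,\beta^{-1/\h}.
\]
By Proposition~\ref{PropScale}, $\delta_c\lesssim\beta^{-c}$.

\begin{theorem}\label{ThmChaos}
Fix $n\ge1$, and let $\beta\to\infty$ with an arbitrary $\beta'=\beta'(\beta)>\beta$.
\begin{enumerate}[(i).]
\item $\sum_{p\in\Gamma_n}|Q_\beta(p)-Q_{\beta'}(p)|\to0$ in probability if and only if $\delta/\delta_c\to0$.
\item $\E[Q_\beta\times Q_{\beta'}]$ converges to the uniform measure on $\Gamma_n\times\Gamma_n$ if and only if $\delta/\delta_c\to\infty$.
\end{enumerate}
Quantitatively, for all $1\le\beta<\beta'$ and $p,p'\in\Gamma_n$,
\begin{equation}\label{Quant}
\E|Q_\beta(p)-Q_{\beta'}(p)|\le C_n(\delta/\delta_c)^{2/3},\qquad
\big|\Cov\big(Q_\beta(p),Q_{\beta'}(p')\big)\big|\le C_n(\delta_c/\bar\delta)^{c}.
\end{equation}
\end{theorem}

In particular, the second limit in \eqref{Old} does not hold almost surely.

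\begin{corollary}\label{CorChaos}
The weights $Q_\beta(p)$ have versions that are continuous in $\beta>0$. Almost surely, $B^{-1}\int_0^BQ_\beta\,d\beta$ converges weakly to $\mu$ as $B\to\infty$, and $\liminf_{\beta\to\infty}\max_{p\in\Gamma_n}Q_\beta(p)\le1/2$ for every $n\geq1$.
\end{corollary}

\begin{remark}
The effective length of the polymer is $L=\beta^{2/\h}$. Following Derrida and Griffiths~\cite{DG}, one expects $\sigma\approx L^\omega$ for some exponent $\omega$. The thresholds then read $s^{n_c}\approx L^{\omega/(1+\omega)}$ and $\delta_c\approx L^{\omega-1/2}$, and the latter is the prediction of~\cite{FH,dSB}. I neither assume nor prove such a power law. I also do not identify a limit law inside the window $\delta\asymp\delta_c$.
\end{remark}

\section{The hierarchical structure of the polymer}

For $\e\in E_j$, let $X_\e$ be the log-partition function of the polymer built from the noise inside $\e$ at inverse temperature $\beta_j$. The variables $\{X_\e\}_{\e\in E_j}$ are i.i.d.\ copies of $X_{\beta_j}$. Write $m_j=m(\beta_j)$ and $\sigma_j=\sigma(\beta_j)$. Letting $n\to\infty$ in \eqref{Approx} gives the pathwise form of \cite[Theorem 1.13(iii)]{Clark}:
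\begin{equation}\label{Rec}
X_\e=\log\Big(\frac1b\sum_{i=1}^be^{S_{\e,i}}\Big),\qquad S_{\e,i}:=\sum_{l=1}^sX_{\e(i,l)} .
\end{equation}
Put $q_{\e,i}=e^{S_{\e,i}}/\sum_{i'}e^{S_{\e,i'}}$. A sample $\gamma$ from $Q_\beta$ is generated from the top down: in each edge $\e$ that it reaches, it independently takes branch $i$ with probability $q_{\e,i}$. Let $\gamma_j\in\Gamma_j$ be its coarse-graining. For $k\in\mathbb N$, let $Q^{[k]}$ be the path law obtained by using $q_{\e,i}^k/\sum_{i'}q_{\e,i'}^k$ instead, so that $Q^{[1]}=Q_\beta$. Expectations involving $\gamma$ are over both the noise and the path.

For $\e\in E_j$ let $u_\e=Q_\beta(\e\in\gamma_j)$. Both $X_\beta$ and $u_\e$ are functions of $\{X_{\e'}\}_{\e'\in E_j}$, and $\partial X_\beta/\partial X_\e=u_\e$. Let $u_\e(x)$ be the value of $u_\e$ when $X_\e$ is replaced by $x$. It is independent of the noise in $\e$ and has the form $Ae^x/(Ae^x+B)$, so
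\begin{equation}\label{Ratio}
u_\e(x)\le u_\e(x+y)\le e^yu_\e(x),\qquad y\ge0 .
\end{equation}
By symmetry, $w_j(x):=b^j\,\E[u_\e(x)]$ does not depend on $\e\in E_j$. It also satisfies \eqref{Ratio}, and $\E[w_j(X_\e)]=1$. If $\phi_\e$ is a given function of the noise in $\e$, then
\begin{equation}\label{Spine}
\E\sum_{\e\in\gamma_j}\phi_\e=s^j\,\E[w_j(X_\e)\phi_\e].
\end{equation}
The next lemma uses only that the $X_\e$, $\e\in E_j$, are i.i.d.

\begin{lemma}\label{LemLLN}
Let $\gamma$ be sampled from $Q^{[k]}$, let $v^2=\Var\phi(X_{\beta_j})<\infty$, and put $Z=s^{-j}\sum_{\e\in\gamma_j}\phi(X_\e)$. Then $\Var Z\le\kappa^{-2j}v^2$ and $|\E Z-\E\phi(X_{\beta_j})|\le v/(\kappa-1)$. In particular, $\|w_j(X_\e)\|_2\le C$.
\end{lemma}

\begin{proof}
Choose a branch in every edge in advance. Let $Z_r$ be the corresponding average inside an edge of generation $j-r$. Then $Z_{r+1}$ equals one of $b$ variables, each an average of $s$ independent copies of $Z_r$. Hence
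\[
\E(Z_{r+1}-\E Z_r)^2\le (b/s)\Var Z_r .
\]
This gives $\Var Z_r\le\kappa^{-2r}v^2$ and $|\E Z_{r+1}-\E Z_r|\le\kappa^{-r-1}v$. The bound on $w_j$ follows from \eqref{Spine} by duality.
\end{proof}

\begin{lemma}\label{LemMono}
Let $F:\mathbb R^k\to[0,1]$ be monotone in each coordinate. Let $X_1,\dots,X_k$ be independent with densities $\lesssim1/\sigma$, and suppose $\|X_i'-X_i\|_2\le\varepsilon\sigma$ for each $i$. Then $\E|F(X)-F(X')|\le C_k\varepsilon^{2/3}$.
\end{lemma}

\begin{proof}
Outside an event of probability $k\varepsilon^2/\eta^2$, both values lie between $F(X-\eta\sigma\mathbf v)$ and $F(X+\eta\sigma\mathbf v)$, where $\mathbf v\in\{\pm1\}^k$ lists the directions of monotonicity. Changing one coordinate at a time shows that the expectations of these two bounds differ by $O(k\eta)$. Take $\eta=\varepsilon^{2/3}$.
\end{proof}

\section{Proofs}

\subsection{Regularity of the free energy}

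Let $Z$ be a standard normal variable with distribution function $\Phi$. Ehrhard's inequality~\cite{Ehrhard} implies that $x\mapsto\Phi^{-1}(\PP[F(\xi)\le x])$ is concave whenever $F$ is convex and $\xi$ is a Gaussian vector. Its use for lower tails follows Paouris and Valettas~\cite{PV}.

\begin{lemma}\label{LemConvex}
$X_\beta$ has the law of $g_\beta(Z)$ for a smooth, increasing, convex function $g_\beta$. For bounded $\beta$, all positive and negative moments of $M_\beta^{(n)}(\Gamma)$ and $M_\beta(\Gamma)$ are uniformly bounded.
\end{lemma}

\begin{proof}
By \eqref{Approx}, $M^{(n)}_\beta(\Gamma)=\sum_k\beta^kI_k$, where $I_k$ lies in the $k$th Wiener chaos and does not depend on $\beta$. The $L^2$ bound holds for every $\beta$, so
\begin{equation}\label{Chaos}
\|I_k\|_2\le C_\rho\,\rho^k\quad\text{for every }\rho>0,\text{ uniformly in }n .
\end{equation}
Hypercontractivity~\cite{Janson} then bounds the positive moments.

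The function $\log M_\beta^{(n)}(\Gamma)$ is convex in $\xi$, so it has the law of $g(Z)$ with $g$ convex and increasing. The Paley--Zygmund and Markov inequalities give $g(z_0)\ge-C$ and $g(z_0+1)\le C$ for a constant $z_0$. By convexity, $g(z)\ge-C(1+|z|)$, which bounds the negative moments. These properties pass to the limit $n\to\infty$.

Finally, if $Z_0$ is the integral of $\W$ over the whole fractal, then
\begin{equation}\label{Mode}
X_\beta=\beta Z_0+U_\beta,\qquad\text{with }\{U_\beta\}_\beta\text{ independent of }Z_0 .
\end{equation}
So $X_\beta$ has a smooth positive density, and $g_\beta$ is smooth.
\end{proof}

Define $a(\beta)=\E[Zg_\beta(Z)]=\E[g_\beta'(Z)]$. By the rearrangement inequality, $a(\beta)$ is the largest possible covariance of $X_\beta$ with a standard normal variable.

\begin{proposition}\label{PropReg}
The following hold for $\beta\ge1/\kappa$.
\begin{enumerate}[(i).]
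\item $\beta\le a(\beta)\le\sigma(\beta)$, \ $a(\kappa\beta)\ge\kappa a(\beta)$, and $\|X_\beta-m(\beta)\|_k\le C_ka(\beta)$ for all $k$. Also $\sigma(\kappa\beta)\lesssim\sigma(\beta)$ and $0\le m(\kappa\beta)-sm(\beta)\lesssim\sigma(\beta)$.
\item $\PP[X_\beta\le m(\beta)]\ge c$, and $\PP[X_\beta\ge m(\beta)+La(\beta)]\ge c_L>0$ for every $L\geq 0$.
\item The density of $X_\beta$ has total variation, and hence supremum, $\lesssim1/\sigma(\beta)$. A sum of $s$ independent copies of $X_\beta$ has Fisher information $\lesssim1/\sigma(\beta)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i): The first claim follows from \eqref{Mode} and the Cauchy--Schwarz inequality. Realize $X_{\kappa\beta}$ through \eqref{Rec} from variables $X_{il}=g_\beta(Z_{il})$, and correlate it with $(bs)^{-1/2}\sum Z_{il}$. Both $q_i$ and $g_\beta'(Z_{il})$ increase with $Z_{il}$, so
\[
a(\kappa\beta)\ge(bs)^{-1/2}\sum_{i,l}\E[q_i\,g'_\beta(Z_{il})]\ge(bs)^{-1/2}\,bs\,\frac{a(\beta)}b=\kappa a(\beta).
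\]

Put $x_\beta=X_\beta-m(\beta)$. On each half-line, $|g_\beta(z)-g_\beta(0)|$ increases with $|z|$. Therefore $a(\beta)\ge\E|Z|\cdot\E|X_\beta-g_\beta(0)|$, and so $\|x_\beta\|_1\lesssim a(\beta)$. If $x_{(1)}\ge x_{(2)}$ are the two largest of the $|X_{il}-m(\beta)|$, then
\[
|X_{\kappa\beta}-sm(\beta)|\le x_{(1)}+(s-1)x_{(2)} .
\]
Together with Jensen's inequality, this gives $0\le m(\kappa\beta)-sm(\beta)\lesssim a(\beta)$, and it gives $\sigma(\kappa\beta)\lesssim\sigma(\beta)$. For $k>2$ and any $\varepsilon>0$, a union bound and interpolation yield
\[
\|x_{(1)}\|_k\le(bs)^{1/k}\|x_\beta\|_k,\qquad \|x_{(2)}\|_k\le (bs)^{2/k}\|x_\beta\|_{k/2}\le\varepsilon\|x_\beta\|_k+C_{k,\varepsilon}\|x_\beta\|_1 .
\]
For large $k$ it follows that $\|x_{\kappa\beta}\|_k\le\kappa'\|x_\beta\|_k+C_ka(\beta)$ with $\kappa'<\kappa$. Since $a(\kappa\beta)\ge\kappa a(\beta)$, the ratio $\|x_\beta\|_k/a(\beta)$ stays bounded under iteration from $\beta\in[1/\kappa,1]$.

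\smallskip
\noindent Part (ii): By (i) and the Paley--Zygmund inequality, the events $\{x_\beta\le0\}$ and $\{x_\beta\ge c\sigma\}$ have probability at least $c$. Thus $g_\beta(z_1)\le m$ and $g_\beta(z_2)\ge m+c\sigma$ for constants $z_1<z_2$. By convexity, $g_\beta(z)\ge m+c'\sigma(z-z_2)$ for $z\ge z_2$.

\smallskip
\noindent Part (iii): First I show that for each $K$,
\begin{equation}\label{Slope}
\liminf_{\beta\to\infty}g_\beta'(-K)/\sigma(\beta)>0 .
\end{equation}
The convex functions $(g_\beta-m(\beta))/\sigma(\beta)$ have bounded Gaussian moments, so they are precompact for locally uniform convergence. Let $\mathcal K$ be the set of their limit points as $\beta\to\infty$. For $g\in\mathcal K$ put $\alpha(g)=\PP[g(Z)=\inf g]$. The proof of (ii) shows that $\sup_{\mathcal K}\alpha<1$.

By \eqref{Rec} and (i), for each $g\in\mathcal K$ there is a $g_1\in\mathcal K$ such that $g(Z)$ has the law of an increasing affine function of $\max_i\sum_lg_1(Z_{il})$. Hence $\alpha(g)=\alpha(g_1)^{bs}$, which forces $\alpha\equiv0$ on $\mathcal K$. A convex nondecreasing $g$ with $\alpha(g)=0$ is strictly increasing, and \eqref{Slope} follows.

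Let $\varrho$ be the density of $X_\beta$ and $T(\beta)$ its total variation. By \eqref{Mode}, $T(\beta)\le1/\beta$. Split $\varrho=\varrho_-+\varrho_+$ by restricting it to the two sides of $g_\beta(-K)$. With $G=g_\beta^{-1}$ we have $\varrho=\Phi'(G)\,G'$, a bounded unimodal function times a decreasing one. So \eqref{Slope} gives $\|\varrho_+\|_{TV}\le C_K/\sigma(\beta)$ for large $\beta$.

The mass of $\varrho_-$ is $\Phi(-K)$, and $\varrho^{*s}-\varrho_-^{*s}$ is the convolution of $\varrho_+$ with a measure of mass at most $s$. Thus $\|\varrho^{*s}\|_{TV}\le\Phi(-K)T(\beta)+C_K/\sigma(\beta)$. Translating all the sums $S_i$ in \eqref{Rec} by $y$ translates $X_{\kappa\beta}$ by $y$, so $T(\kappa\beta)\le b\|\varrho^{*s}\|_{TV}$. Therefore
\[
T(\kappa\beta)\sigma(\kappa\beta)\le C\,\Phi(-K)\,T(\beta)\sigma(\beta)+C_K ,
\]
and a large choice of $K$ shows that $T\sigma$ is bounded.

By \cite[Proposition 4.1]{BCG}, a sum of three independent variables whose densities have total variation $T$ has Fisher information at most $3T^2/2$. Further independent summands only decrease it, and $s\ge3$.
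\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropScale}]
Part (i): The lower bounds are in Proposition~\ref{PropReg}. The upper bound uses the hypercontractive method of Talagrand and of Benjamini, Kalai and Schramm; see~\cite{Chatterjee}. View $F=X_{\kappa^r\beta}$ as a function of normal variables $Z_\e$, $\e\in E_r$, through $X_\e=g_\beta(Z_\e)$. Then $\partial_\e F=u_\e g_\beta'(Z_\e)$.

Since $0\le g_\beta'(z)\le g_\beta(z+1)-g_\beta(z)$, a Gaussian shift and the eighth moment bound give $\|g_\beta'(Z)\|_4\lesssim\sigma(\beta)$. By Lemma~\ref{LemLLN} and $u_\e\le1$, we have $\E|\partial_\e F|^{1+v}\lesssim b^{-r}\sigma(\beta)^{1+v}$ for $v\in[0,1]$. The Ornstein--Uhlenbeck variance formula and hypercontractivity yield
\[
\Var F\le\int_0^1\sum_{\e\in E_r}\|\partial_\e F\|_{1+v}^2\,dv\lesssim\sigma(\beta)^2s^r\int_0^1b^{-r\frac{1-v}{1+v}}dv\lesssim\frac{s^r}{r}\,\sigma(\beta)^2 .
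\]
Fix $r$ so large that $\sigma(\kappa^r\beta)^2\le\frac12s^r\sigma(\beta)^2$ for all $\beta\geq 1$, and iterate.

\smallskip
\noindent Part (ii): By Proposition~\ref{PropReg}(i) and part (i), the limit $\mathfrak f(\beta)=-\lim_js^{-j}m(\kappa^j\beta)$ exists and $|m+\mathfrak f|\lesssim\sigma$. It satisfies the scaling relation and is bounded above on $[1,\kappa]$.

For positivity I follow~\cite{LM}. The fractional moment $r(\beta)=\E[M_\beta(\Gamma)^{1/2}]$ satisfies $r(\kappa\beta)\le\sqrt b\,r(\beta)^s$, and $r(\beta)\le e^{-\beta^2/8}$ by the proof of \cite[Theorem 1.15]{Clark}. So $r(\kappa^j\beta)\le e^{-s^j}$ for all $j$ once $\beta$ is large. Since $m\le2\log r$, we get $\mathfrak f(\beta)\ge2$ for such $\beta$.
\end{proof}

\subsection{Near ties between branches}

Call a function $\Psi\ge0$ of probability vectors $q\in\mathbb R^b$ \emph{admissible} if it is symmetric, $\frac12$-H\"older, and zero at the vertices of the simplex. Its \emph{profile} is the even function
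\[
\psi(t)=\Psi\Big(\frac1{1+e^{-t}},\frac1{1+e^{t}},0,\dots,0\Big)\lesssim e^{-|t|/2}.
\]
The entropy $\Ent(q)=-\sum_iq_i\log q_i$ is admissible. Its profile on $(0,\infty)$ is $\log(1+e^{-t})+t/(1+e^t)$, which has integral $\pi^2/6$.

\begin{lemma}\label{LemTie}
Let $\e\in E_j$ with $\beta_j\ge1$. Write $X=X_\e$, $q=q_\e$, $w=w_j(X)$, $\sigma=\sigma_j$, and $\phi=\E[\Psi(q)\,|\,X]$ for a fixed admissible $\Psi$.
\begin{enumerate}[(i).]
\item $\|\phi\|_2\lesssim\sigma^{-1}$ and $\E[w\phi^2]\lesssim\sigma^{-3/2}$.
\item $\E[w\Psi(q)]=\frac6{\pi^2}\,\E[w\Ent(q)]\int_0^\infty\psi(t)\,dt+O(\sigma^{-3/2})$.
\item $\E[w\Ent(q)]\asymp\sigma^{-1}$. If instead $\beta_j<1$, this expectation is $\asymp1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_{(1)}\ge q_{(2)}\ge\cdots$ be the ordered weights, with $q_{(3)}=0$ if $b=2$. I first claim that
\begin{equation}\label{Remove}
\E\big[w^2\sqrt{q_{(2)}}\big]\lesssim\sigma^{-1},\qquad\E\big[w\sqrt{q_{(3)}}\big]\lesssim\sigma^{-2}.
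\end{equation}
By symmetry, restrict to the event $S_1\ge S_2\ge\cdots$. Let $X^\circ\le X$ be obtained by deleting the second term from the sum in \eqref{Rec}; for the second bound, delete the third term as well. On this event $X\le X^\circ+\log3$, so $w\le3w_j(X^\circ)$ by \eqref{Ratio}. Also
\[
\sqrt{q_{(2)}}\le e^{(S_2-S_1)/2},\qquad\sqrt{q_{(3)}}\le e^{(S_2-S_1)/4}e^{(S_3-S_1)/4}.
\]
Integrate the deleted variables over $(-\infty,S_1]$, using that their densities are $\lesssim1/\sigma$. Since $\E[w_j(X^\circ)^2]\le\E[w^2]\le C$, this proves \eqref{Remove}.

Next consider the vector field $V=q_2\partial_{S_1}-q_1\partial_{S_2}$. It is divergence free, $VX=0$, and $V(S_1-S_2)=q_1+q_2$. Let $f$ be bounded, continuous and integrable, with primitive $F(t)=\int_{-\infty}^tf$. Let $\rho$ be the logarithmic derivative of the density of $S_1$. Integration by parts against a smooth test function of $X$ gives
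\begin{equation}\label{IBP}
\E\big[(q_1+q_2)f(S_1-S_2)\,\big|\,X\big]=-\E\big[F(S_1-S_2)\big(q_2\rho(S_1)-q_1\rho(S_2)\big)\,\big|\,X\big].
\end{equation}
By Proposition~\ref{PropReg}(iii), $\|\rho(S_1)\|_2\lesssim1/\sigma$.

\smallskip
\noindent Part (i): We have $\Psi(q)\lesssim\sqrt{q_{(2)}}\lesssim\sum_{i<i'}(q_i+q_{i'})e^{-|S_i-S_{i'}|/2}$, so \eqref{IBP} gives the first bound. Since $\phi$ is bounded, \eqref{Remove} gives
\[
\E[w\phi^2]\le\E[w^2\phi]^{1/2}\,\E[\phi^3]^{1/2}\lesssim\sigma^{-1/2}\sigma^{-1}.
\]

\noindent Part (ii): The sum $\sum_{i<i'}(q_i+q_{i'})\psi(S_i-S_{i'})$ differs from $\Psi(q)$ by $O(\sqrt{q_{(3)}})$. Indeed, the term of the two largest weights approximates $\Psi(q)$ to this order by H\"older continuity, and any other term is $\lesssim\sqrt{q_iq_{i'}}\le\sqrt{q_{(3)}}$. By \eqref{Remove},
\[
\E[w\Psi(q)]=\tbinom b2\,\E[w(q_1+q_2)\psi(S_1-S_2)]+O(\sigma^{-2}),
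\]
and the same holds for $\Ent$. Subtract from $\psi$ the multiple of the entropy profile that has the same integral, and call the result $f$. Then $|F(t)|\lesssim e^{-|t|/2}$, so $(q_1+q_2)^2F(S_1-S_2)^2\lesssim q_1q_2\le q_{(2)}$. Now \eqref{IBP}, the Cauchy--Schwarz inequality and \eqref{Remove} give
\[
\big|\E[w(q_1+q_2)f(S_1-S_2)]\big|\lesssim\E[w^2q_{(2)}]^{1/2}\sigma^{-1}\lesssim\sigma^{-3/2}.
\]

\noindent Part (iii): The upper bound follows from (i), and is trivial when $\beta_j<1$. For bounded $\beta_j$, the $S_i$ are tight by Lemma~\ref{LemConvex}. So $\Ent(q)$ is bounded below off an event of arbitrarily small probability, and the lower bound follows from $\E w=1$ and $\|w\|_2\le C$.

Now let $\beta_j$ be large. By Paley--Zygmund and monotonicity, $w_j\ge1/2$ on a half-line $(x_0,\infty)$ with $\PP[X>x_0]\ge c$. Since $X\le\max_iS_i$, we have $\PP[S_1>x_0]\ge c/b$. The density and variance bounds then provide an interval $J$ of length $\lesssim\sigma$, lying above both $x_0+\log b$ and the median of $S_1$, with $\PP[S_1\in J]\ge c'$.

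Cut $J$ into $O(\sigma)$ pieces of length at most one. By the Cauchy--Schwarz inequality, with probability $\gtrsim1/\sigma$ the variables $S_1,S_2$ lie in the same piece and all other $S_i$ lie below the median. On this event $w\ge1/2$ and $\Ent(q)\ge c$.
\end{proof}

\subsection{The end of localization}

\begin{proof}[Proof of Theorem~\ref{ThmLoc} and Corollary~\ref{CorLoc}]
Part (i): The chain rule for entropy and \eqref{Spine} give
\begin{equation}\label{Chain}
H_n(\beta)=\sum_{j<n}s^j\,\E[w_j(X_\e)\Ent(q_\e)]\asymp\sum_{j<n}\frac{s^j}{\max\{1,\sigma_j\}} .
\end{equation}
By Proposition~\ref{PropScale}(i), the last term dominates and is comparable to $s^n/\max\{1,\sigma_n\}$.

\smallskip
\noindent Part (ii): By (i) and Proposition~\ref{PropScale}, $\sigma_n\to\infty$ and $s^n/\sigma_n$ is bounded. Also $\kappa^{-n}s^n/\sigma_n\to0$, as one sees by considering subsequences with $n$ bounded or $n\to\infty$. For admissible $\Psi$ define
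\[
A_\Psi(\gamma)=\sum_{j<n}\sum_{\e\in\gamma_j}\Psi(q_\e).
\]

\emph{Step 1: the gaps along a sampled path are Poisson.} I claim that
\begin{equation}\label{Laplace}
\E\,e^{-A_\Psi(\gamma)}\longrightarrow\exp\Big\{-\lambda\int_0^\infty(1-e^{-\psi(t)})\,dt\Big\}.
\end{equation}
Let $\mathcal A_j$ be generated by $\gamma_j$ and $\{X_\e\}_{\e\in E_j}$. The terms of $A_\Psi$ from generations below $j$ are $\mathcal A_j$-measurable. The law of $\gamma_j$ given the noise depends only on $\{X_\e\}_{\e\in E_j}$. So, given $\mathcal A_j$, the vectors $q_\e$ with $\e\in\gamma_j$ are independent, each with its conditional law given $X_\e$. With $\phi_j(X_\e)=\E[1-e^{-\Psi(q_\e)}\,|\,X_\e]$, this gives
\[
\E\Big[\exp\Big\{-\sum_{\e\in\gamma_j}\Psi(q_\e)\Big\}\,\Big|\,\mathcal A_j\Big]=\prod_{\e\in\gamma_j}\big(1-\phi_j(X_\e)\big).
\]
The product differs from $\exp\{-\sum_{\e\in\gamma_j}\phi_j(X_\e)\}$ by at most $\sum_{\e\in\gamma_j}\phi_j(X_\e)^2$. The function $1-e^{-\Psi}$ is admissible. By Lemmas~\ref{LemLLN} and~\ref{LemTie}(i), the product is therefore within
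\[
C\big(s^j\sigma_j^{-3/2}+s^j\kappa^{-j}\sigma_j^{-1}\big)
\]
in $L^1$ of the constant $\exp\{-s^j\E[w_j\phi_j]\}$. Since $s>\kappa$, the sum of these errors over $j<n$ is $\lesssim(s^n/\sigma_n)(\sigma_n^{-1/2}+\kappa^{-n})\to0$. Condition successively on $\mathcal A_{n-1},\dots,\mathcal A_0$. Lemma~\ref{LemTie}(ii) and \eqref{Chain} then give \eqref{Laplace}.

\emph{Step 2: two samples see the same gaps.} Let $\gamma,\gamma'$ be independent samples from $Q_\beta$, and now put $\phi_j(X_\e)=\E[\Psi(q_\e)|X_\e]$. The expected number of edges of $\gamma_j$ that are not on $\gamma_j'$ is
\[
\sum_{\e\in E_j}\E[u_\e(1-u_\e)]\le s^j\sum_{i<j}\E\big[w_i(X_{\e_i})(1-|q_{\e_i}|^2)\big]\lesssim s^j\sum_{i<j}\sigma_i^{-1}\lesssim s^j\sigma_j^{-1}.
\]
Here $\e_i$ is any edge in $E_i$ and $|\cdot|$ is the Euclidean norm. By the Cauchy--Schwarz inequality and Lemma~\ref{LemTie}(i),
\[
\E|A_\Psi(\gamma)-A_\Psi(\gamma')|\le2\sum_{j<n}\sum_{\e\in E_j}\E[u_\e(1-u_\e)\phi_j(X_\e)]\lesssim\sum_{j<n}s^j\sigma_j^{-5/4}\longrightarrow0 .
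\]
Thus $\E|A_\Psi(\gamma)-\bar A_\Psi|\to0$, where $\bar A_\Psi$ is the $Q_\beta$-average of $A_\Psi$.

\emph{Step 3: power sums.} For an integer $k\ge2$ take $\Psi_k(q)=-\log\sum_iq_i^k$, and write $A_k=A_{\Psi_k}$. For $p\in\Gamma_n$,
\[
Q_\beta(p)^k=Q^{[k]}(p)\,e^{-A_k(p)},\qquad\text{and so}\qquad Q^{[k]}(p)\le Q_\beta(p)\,e^{A_k(p)} .
\]
Hence, for any $L>0$,
\[
\Big|\sum_{p\in\Gamma_n}Q_\beta(p)^k-e^{-\bar A_k}\Big|\le Q^{[k]}(A_k>L)+e^L\int|A_k-\bar A_k|\,dQ_\beta .
\]
By Lemma~\ref{LemLLN} for $Q^{[k]}$ and Lemma~\ref{LemTie}(i), $\E\int A_k\,dQ^{[k]}\lesssim\sum_{j<n}s^j/\sigma_j\lesssim1$. So the first term on the right has mean $O(1/L)$. By Step 2, $\sum_pQ_\beta(p)^k-e^{-A_k(\gamma)}\to0$ in probability.

Apply \eqref{Laplace} to nonnegative combinations of the $\Psi_k$. The power sums then converge jointly in law to
\[
\prod_i\big((1+e^{-t_i})^{-k}+(1+e^{t_i})^{-k}\big),\qquad k\ge2,
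\]
which are the power sums of $\mathbf D_\lambda$. The decreasing nonnegative sequences with sum at most one form a compact set in the product topology. On it these power sums are continuous and separate points. This gives convergence in law in the product topology, and hence in $\ell^1$, because $\mathbf D_\lambda$ has sum one.

\smallskip
\noindent Part (iii): The largest entry of $\mathbf D_\lambda$ is $\prod_i(1+e^{-t_i})^{-1}$. Its mean is $\exp\{-\lambda\int_0^\infty(1+e^t)^{-1}dt\}=2^{-\lambda}$. This handles sequences along which $H_n(\beta)$ is bounded.

Suppose that $H_n(\beta)\to\infty$. Since $H_1\to0$ and $H_{j+1}\lesssim H_j$, for any $K$ there is eventually an $n'\le n$ with $K\le H_{n'}\le CK$. The maximal weight decreases with the generation, so $\limsup\E\max_{p\in\Gamma_n}Q_\beta(p)\le2^{-6K/\pi^2}$. Let $K\to\infty$.

\smallskip
For the corollary, (i) and Proposition~\ref{PropScale} give $H_{n_c}\asymp1$ and $cs^kH_n\le H_{n+k}\le C^kH_n$. The two equivalences now follow from (iii). The bounds on $n_c$ follow from $\beta_n\le\sigma_n\lesssim\beta_n^{1/\h-c}$ for $\beta_n\ge1$.
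\end{proof}

\subsection{Stability under a small change of temperature}

\begin{lemma}\label{LemStable}
If $\beta>0$ and $0<\delta=\log(\beta'/\beta)\le1$, then $\Var(X_{\beta'}-X_\beta)\lesssim\delta^2\max\{1,\beta\}^{2/\h}$.
\end{lemma}

\begin{proof}
Work with the approximation \eqref{Approx} for large $n$, keeping the same notation. It suffices to show that $Y=\beta\,\partial_\beta X_\beta$ has variance $\lesssim\max\{1,\beta\}^{2/\h}$ uniformly in $n$. One then integrates in $\log\beta$ and applies Fatou's lemma.

Let $N\ge0$ be minimal with $\beta_N<\kappa$, and put $Y_\e=\beta\,\partial_\beta X_\e$ for $\e\in E_N$. Then $Y=\E[T\,|\,\xi]$, where $T=\sum_{\e\in\gamma_N}Y_\e$. By symmetry, $\E[T\,|\,\gamma_n]$ is constant. Given $\gamma_n=p$, the vector $\xi$ has density proportional to
\[
\exp\Big\{-\tfrac12|\xi|^2+\beta\kappa^{-n}\sum_{\e\in p}\xi_\e-X_\beta(\xi)\Big\},
\]
and $X_\beta$ is convex in $\xi$. The Brascamp--Lieb inequality~\cite{BL} states that a density $e^{-V}$ with $\nabla^2V\ge I$ satisfies $\Var F\le\E|\nabla F|^2$. The $Y_\e$ depend on disjoint sets of coordinates, so Lemma~\ref{LemLLN} gives
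\[
\Var Y\le\Var T=\E\Var(T\,|\,\gamma_n)\le\E\sum_{\e\in\gamma_N}|\nabla Y_\e|^2\lesssim s^N\|\nabla Y_\e\|_4^2 .
\]
Here $Y_\e=\sum_kk\beta_N^kI_k\big/\sum_k\beta_N^kI_k$ for the chaos expansion inside $\e$, and $\|\nabla I_k\|_2=\sqrt k\,\|I_k\|_2$. Thus $\|\nabla Y_\e\|_4\lesssim1$ by \eqref{Chaos}, hypercontractivity and the negative moments in Lemma~\ref{LemConvex}. Finally, $s^N\asymp\max\{1,\beta\}^{2/\h}$.
\end{proof}

\subsection{Decorrelation}

Primed quantities refer to $\beta'$. The idea is to resample the noise in small edges in a way that leaves the polymer at $\beta'$ unchanged, and to show that the polymer at $\beta$ is sensitive to this resampling.

Let $\beta_*\geq1$ be a large constant, fixed below. For $\beta\ge\kappa\beta_*$ choose $N\ge1$ with $\beta_N\in[\beta_*,\kappa\beta_*)$, so that $s^N\asymp\beta^{2/\h}$. Call the elements of $E_N$ \emph{cells}. Constants may depend on $\beta_*$ unless I say otherwise. The next lemma is proved in the appendix.

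\begin{lemma}\label{LemCell}
There are a constant $K$ and, for a cell $\e$, a $\sigma$-algebra $\G_\e$ of the noise in $\e$, with the following properties. The variable $X_\e'$ is $\G_\e$-measurable. If $\widehat X_\e$ is a conditionally independent copy of $X_\e$ given $\G_\e$, then $\widehat X_\e=X_\e$ unless both lie in $[-K,K]$, and $d^2:=\E(X_\e-\widehat X_\e)^2\gtrsim\bar\delta^2$.
\end{lemma}

Use the same construction in every cell, and put
\[
\G=\bigvee_{\e\in E_N}\G_\e,\qquad\tau_c=\frac{\sigma_0^2}{d^2s^N}\lesssim(\delta_c/\bar\delta)^2 .
\]

\begin{proposition}\label{PropNoise}\leavevmode
\begin{enumerate}[(i).]
\item $\Var\E[f(X_\beta/\sigma_0)\,|\,\G]\lesssim\tau_c^{\,c}$ for every $1$-Lipschitz function $f$.
\item $\E\Var(X_\beta\,|\,\G)\gtrsim\sigma_0^2\min\{1,\tau_c^{-1}\}$.
\end{enumerate}
\end{proposition}

To prove this, define $\W^\tau$ for $\tau\in[0,\infty]$ as follows. Independently in each cell $\e$, with probability $1-e^{-\tau}$, replace the noise by a conditionally independent copy given $\G_\e$. The transition operator is
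\[
P_\tau=\bigotimes_{\e\in E_N}\big(\Pi_\e+e^{-\tau}(1-\Pi_\e)\big),\qquad\Pi_\e=\E[\,\cdot\,|\,\G_\e].
\]
Thus $C_F(\tau):=\Cov(F(\W),F(\W^\tau))$ is nonnegative, convex and decreasing, with limit $\Var\E[F|\G]$. In particular, an event $A$ occurs in both environments with probability at least $\PP[A]^2$.

Superscripts $\tau$ refer to $\W^\tau$. With $a_j=a(\beta_j)$ and $\e\in E_j$, $j\le N$, define
\[
\omega_j(y)=b^j\,\E\big[u_\e(m_j+ya_j)\,u^\tau_\e(m_j+ya_j)\big].
\]
This is nondecreasing in $y$, and $\omega_0\equiv1$. The following bound is also proved in the appendix.

\begin{lemma}\label{LemHarnack}
There are constants $C,k$ such that $\omega_j(y)\le C(1+y)^k\omega_j(0)$ for all $y\ge0$, $j\le N$ and $\tau$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{PropNoise}]
Let $\tau\le1$, write $X=X_\beta$, and let $O(\tau)=s^{-N}\sum_{\e\in E_N}\E[u_\e u_\e^\tau]$ be the mean overlap.

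\emph{Step 1: covariance and overlap.} This step adapts an identity of Chatterjee~\cite{Chatterjee}. Differentiating $P_\tau$ gives
\[
-C_X'(\tau)=\frac{e^{-\tau}}2\sum_{\e\in E_N}\E\Big[\int_{\widehat X_\e}^{X_\e}u_\e(x)\,dx\int_{\widehat X_\e}^{X_\e}u^\tau_\e(x)\,dx\Big]\asymp d^2\sum_{\e\in E_N}\E[u_\e(0)u_\e^\tau(0)],
\]
where the comparison uses \eqref{Ratio} and Lemma~\ref{LemCell}. By \eqref{Ratio}, $\min\{1,e^{X_\e}\}\le u_\e/u_\e(0)\le1+e^{X_\e}$. Independence and Lemma~\ref{LemConvex} then yield
\begin{equation}\label{Deriv}
-C_X'(\tau)\gtrsim d^2s^NO(\tau),\qquad -C_X'(0)\lesssim d^2\sum_{\e\in E_N}\E[u_\e]=d^2s^N .
\end{equation}
Apply the second bound inside an edge $\e\in E_j$, and use the convexity of the covariance in $\tau$. This gives
\[
\|X_\e-X_\e^\tau\|_2\lesssim\varepsilon_j\sigma_j,\qquad\text{where }\varepsilon_j^2:=\tau d^2s^{N-j}/\sigma_j^2 .
\]
By Proposition~\ref{PropScale}(i), $\varepsilon_{j+i}\lesssim\theta^{i/2}\varepsilon_j$.

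\emph{Step 2: the paths stay together inside small edges.} I claim that $\beta_*$ and a constant $\varepsilon_*>0$ can be chosen so that
\begin{equation}\label{Together}
O(\tau)\gtrsim\omega_j(0)\qquad\text{whenever }\varepsilon_j\le\varepsilon_*\text{ or }j=N .
\end{equation}
For $\e\in E_j$, sample paths inside $\e$ from the two environments. Let $R_\e\in[0,1]$ be their mean fraction of common cells, given the environments. Decompose according to the generation $i$ at which the paths separate, and apply \eqref{Spine} and Lemma~\ref{LemLLN} to the first path inside $\e$. With $\e_i\in E_i$, this gives
\[
1-\E R_\e\le C_0\sum_{i=j}^{N-1}\E\big[1-q_{\e_i}\cdot q_{\e_i}^\tau\big]^{1/2}.
\]
By Lemmas~\ref{LemTie}(i) and~\ref{LemMono},
\[
\E[1-q_{\e_i}\cdot q_{\e_i}^\tau]\le\E[1-|q_{\e_i}|^2]+\E|q_{\e_i}-q_{\e_i}^\tau|\le C_0\sigma_i^{-1}+C\varepsilon_{i+1}^{2/3},
\]
where the constants denoted $C_0$ do not depend on $\beta_*$. Summing the geometric series gives $1-\E R_\e\le C_0\beta_*^{-1/2}+C\varepsilon_j^{1/3}$.

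By Proposition~\ref{PropReg}(ii), the event $B=\{X_\e\ge m_j,\,X_\e^\tau\ge m_j\}$ has probability at least a constant $c_1$ that does not depend on $\beta_*$. Choose $\beta_*$ and then $\varepsilon_*$ so that $1-\E R_\e\le c_1/2$ when $\varepsilon_j\le\varepsilon_*$. If $j=N$, then $R_\e=1$. In both cases
\[
O(\tau)=b^j\,\E[u_\e u_\e^\tau R_\e]\ge\omega_j(0)\,\E[R_\e1_B]\ge \tfrac{c_1}2\,\omega_j(0).
\]

Taking $j=0$ shows that $O(\tau)\gtrsim1$ for $\tau\le\min\{1,\varepsilon_*^2\tau_c\}$. Integrating \eqref{Deriv} over this range proves (ii).

\emph{Step 3: an upper bound on the covariance.} View $F=f(X/\sigma_0)$ as a function of $\{X_\e\}_{\e\in E_j}$. Let $A$ be the transition operator from $X_\e$ to $X_\e^\tau$. It is self-adjoint, preserves constants, and satisfies $0\le A\le1$. Let $\E_\e$ denote integration in $X_\e$. Comparing the two sides on each subspace of the Hoeffding decomposition shows that
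\[
A^{\otimes E_j}-\E\;\le\;\sum_{\e\in E_j}(1-\E_\e)\otimes A^{\otimes(E_j\setminus\{\e\})}.
\]
Moreover $|\partial F/\partial X_\e|\le u_\e/\sigma_0$. Let $y_1,y_2$ be independent copies of $(X_\e-m_j)/a_j$. Lemma~\ref{LemHarnack} and Proposition~\ref{PropReg}(i) give
\begin{equation}\label{ES}
C_F(\tau)\le\frac{s^ja_j^2}{2\sigma_0^2}\,\E\big[(y_1-y_2)^2\,\omega_j(\max\{y_1,y_2\})\big]\lesssim\frac{s^j\sigma_j^2}{\sigma_0^2}\,\omega_j(0).
\end{equation}

\emph{Step 4: a differential inequality.} We may assume $\varepsilon_*^2\tau_c<1/2$, since otherwise (i) is trivial. Let $\varepsilon_*^2\tau_c<\tau\le1$, so that $\varepsilon_0>\varepsilon_*$. Let $j\ge1$ be the first generation with $\varepsilon_j\le\varepsilon_*$, or $j=N$ if there is none. Since $\varepsilon_{j-1}>\varepsilon_*$, we have $s^j\sigma_j^2\lesssim\tau d^2s^N$. Combining \eqref{ES}, \eqref{Together} and \eqref{Deriv} yields
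\[
C_F(\tau)\le-C\,\tau\,C_X'(\tau)/\sigma_0^2 .
\]
For $F=X/\sigma_0$ this integrates to $C_X(1/2)\lesssim\sigma_0^2\tau_c^{\,c}$. For general $F$, integration over $[1/2,1]$ gives
\[
\Var\E[F|\G]\le C_F(1)\lesssim C_X(1/2)/\sigma_0^2\lesssim\tau_c^{\,c}.\qedhere
\]
\end{proof}

\subsection{Temperature chaos}

\begin{proof}[Proof of Theorem~\ref{ThmChaos}]
For bounded $\beta$, the second bound in \eqref{Quant} is trivial, and the first follows from the argument below using \eqref{Mode} for the density bound. So take $\beta$ large, with $N>n$. For $p\in\Gamma_n$, the weight $Q_\beta(p)$ is a function of $\{X_\e\}_{\e\in E_n}$. It is monotone in each coordinate and is unchanged by a common translation. By symmetry its mean is $1/|\Gamma_n|$.

\smallskip
\noindent\emph{The bounds \eqref{Quant}.} The first is trivial for $\delta>1$. For $\delta\le1$ it follows from Lemmas~\ref{LemStable} and~\ref{LemMono}, after subtracting the common mean of the differences $X_\e'-X_\e$.

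For the second, let $f:\mathbb R\to[0,1]$ be monotone and let $\e\in E_n$. Averaging $f$ over windows of length $\eta\sigma_n$ gives a function with Lipschitz constant $1/(\eta\sigma_n)$. By the density bound, this changes $f(X_\e)$ by $O(\eta)$ in $L^1$. Proposition~\ref{PropNoise}(i), applied inside $\e$, gives
\[
\Var\E[f(X_\e)\,|\,\G]\le C_n\big(\eta+\eta^{-2}(\delta_c/\bar\delta)^{c}\big).
\]
The parts of $\G$ in different edges of $E_n$ are independent. Apply the Efron--Stein inequality to them and optimize over $\eta$. After decreasing $c$, this gives $\Var\E[Q_\beta(p)|\G]\le C_n(\delta_c/\bar\delta)^c$. Since $Q_{\beta'}(p')$ is $\G$-measurable, the second bound follows.

This proves the two ``if'' statements. For the converses it suffices to treat $n=1$. Let $q_1$ and $S_i$ refer to the root edge.

\smallskip
\noindent\emph{If $\delta\gtrsim\delta_c$, the measures do not agree.} Proposition~\ref{PropNoise}(ii), applied inside the edges of $E_1$, gives $\E(S_1-S_1^\infty)^2\gtrsim\sigma_0^2$. The pair $(S_1,S_1^\infty)$ is exchangeable, and its centered moments are bounded on the scale $\sigma_0$. By the Paley--Zygmund inequality and the pigeonhole principle, there is an $x$ with
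\[
\PP[S_1\ge x+c\sigma_0,\ S_1^\infty\le x]\ge c .
\]
Intersect this event with its mirror image in branch $2$, and with the events $\{S_i\le x,\ S_i^\infty\le x\}$ for $i\ge3$, each of which has probability at least $c^2$. On the intersection, $q_1=1-o(1)$ and $q_1^\infty=o(1)$. Hence
\[
\E(q_1-q_1')^2\ge\E\Var(q_1\,|\,\G)=\tfrac12\,\E(q_1-q_1^\infty)^2\gtrsim1 .
\]

\noindent\emph{If $\delta\lesssim\delta_c$, the paths are not independent.} Fix a large $j$ and an edge $\e\in E_j$ in the first branch. Put $y_\e=(X_\e-\E X_\e)/a_j$ and $y_\e'=(X_\e'-\E X_\e')/a_j$, and use the same notation for the other edges of $E_j$. Lemma~\ref{LemStable} and Proposition~\ref{PropScale}(i) give $\|y_\e-y_\e'\|_2\lesssim\theta^{j/2}$.

Each pair $(X_\e,X_\e')$ is a limit of increasing functions of independent Gaussian variables. By Harris's inequality it is associated, meaning that increasing functions of the pair are nonnegatively correlated. The weights $q_1,q_1'$ increase in the variables of the first branch and decrease in the others. Conditioning on the noise in $\e$ therefore gives
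\begin{equation}\label{Assoc}
\Cov(q_1,q_1')\ge\Cov\big(f(y_\e),\tilde f(y_\e')\big)=\iint\Cov\big(1_{y_\e>y},1_{y_\e'>y'}\big)\,df(y)\,d\tilde f(y'),
\end{equation}
where $f(y)=\E[q_1|y_\e=y]$ and $\tilde f(y)=\E[q_1'|y_\e'=y]$ are increasing. The integrand is nonnegative.

By Proposition~\ref{PropReg}, there is an $L$, independent of $j$, such that $y_\e$ and $y_\e'$ each lie in $[2,L-1]$ with probability at least $c$. On $[1,L]^2$, Lemma~\ref{LemMono} shows that the integrand is at least $\PP[y_\e>L]\,\PP[y_\e\le1]-C\theta^{j/3}$. This is bounded below by a positive constant if $j$ is large enough.

It remains to show that $f(L)-f(1)\ge c_j>0$ for large $\beta$; the argument for $\tilde f$ is the same. Pick an interval $J\subset[2,L-1]$ of length $s^{-j}/4$ with $\PP[y_\e\in J]\ge c_j$. Pick paths $p_1,p_2\in\Gamma_j$ in the first two branches, with $\e\in p_1$. With probability bounded below in terms of $j$, all edges of $p_1\cup p_2$ other than $\e$ have their $y$-values in $J$, and all edges off these paths have nonpositive $y$-values. On this event, setting $y_\e=L$ gives $q_1\ge1-|\Gamma_j|e^{-3a_j/4}$, while setting $y_\e=1$ gives $q_1\le|\Gamma_j|e^{-3a_j/4}$. Since $a_j\to\infty$, the claim follows. By \eqref{Assoc}, $\Cov(q_1,q_1')$ stays bounded away from zero.
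\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorChaos}]
By Lemma~\ref{LemStable} and Kolmogorov's criterion, each $X_\e-\E X_\e$ has a version continuous in $\beta$. Hence so does each $Q_\beta(p)$.

By \eqref{Quant} and $\delta_c\lesssim\beta^{-c}$, the average $B^{-1}\int_0^BQ_\beta(p)\,d\beta$ has variance at most $C_nB^{-c'}$. It therefore converges a.s.\ to $\mu(p)$ along $B=k^{2/c'}$, $k\in\mathbb N$. Since the integrand is bounded, it converges along all $B$.

If $\liminf_\beta\max_{p\in\Gamma_n}Q_\beta(p)>1/2$, then by continuity a single $p$ satisfies $\liminf_\beta Q_\beta(p)>1/2$. This contradicts $\mu(p)\le1/2$.
\end{proof}

\appendix
\section{The two resampling lemmas}

\subsection{Resampling a cell}

\begin{proof}[Proof of Lemma~\ref{LemCell}]
In this proof $\beta\in[\beta_*,\kappa\beta_*)$ and $\beta'=e^\delta\beta$ denote the parameters of the cell, and the subscript $\e$ is dropped. By \eqref{Mode} for the children,
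\[
S_i=\beta z_i+U_i,\qquad S_i'=\beta'z_i+U_i',
\]
where the $z_i$ are i.i.d.\ $\mathcal N(0,b)$ and independent of $(U,U')$. The variables $y=z_1-z_2$ and $\zeta=(z_1+z_2)/2$ are independent. Define
\[
\chi(y)=\beta^{-1}\log\big(e^{\beta y/2+U_1}+e^{-\beta y/2+U_2}\big),
\]
and define $\tilde\chi$ in the same way from $\beta'$ and $U'$. Both functions are $\frac12$-Lipschitz, and $e^{S_1}+e^{S_2}=e^{\beta(\zeta+\chi(y))}$.

Let $\G^0$ be generated by $U$, $U'$, $z_3,\dots,z_b$ and $\zeta^\circ:=\zeta+\tilde\chi(y)-\tilde\chi(0)$. Then $X'$ is $\G^0$-measurable. Given $\G^0$, the variable $X$ is a function of $y$, and $y$ has density proportional to
\[
\exp\big\{-y^2/(4b)-(\zeta^\circ-\tilde\chi(y)+\tilde\chi(0))^2/b\big\}.
\]
Since $|\zeta^\circ-\zeta|\le|y|/2$, there is a $\G^0$-measurable event of probability at least $1/2$ on which $\zeta^\circ$, $U$ and $z_3,\dots,z_b$ are bounded by a constant. On this event, and for $|y|\le2$, the density is bounded below, $|X|\le K$ for a constant $K$, and $q_1+q_2\ge c$. Along the curve on which $\zeta^\circ$ is fixed,
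\[
\frac{dX}{dy}=\frac\beta2\,(q_1+q_2)\Big(\tanh\frac v2-\tanh\frac{v'}2\Big),\qquad v=\beta y+U_1-U_2,\quad v'=\beta'y+U_1'-U_2'.
\]
The difference $v'-v$ is affine in $y$ with slope at least $\bar\delta$. So on one of the intervals $[-2,-1]$ and $[1,2]$ it has constant sign and modulus at least $\bar\delta$. Since $v$ is bounded there, $X$ is monotone on that interval with $|dX/dy|\gtrsim\bar\delta$. Thus a conditionally independent copy $X^0$ of $X$ given $\G^0$ satisfies
\[
\E\big[(X-X^0)^2;\ |X|\le K,\ |X^0|\le K\big]\gtrsim\bar\delta^2 .
\]
Let $\G_\e$ be generated by $\G^0$ and $X1_{|X|>K}$. Then $d^2$ equals the last expectation with the additional factor $\PP[|X|\le K\,|\,\G^0]^{-1}\ge1$ inside it.
\end{proof}

\subsection{Dependence of the overlap on one edge}

\begin{proof}[Proof of Lemma~\ref{LemHarnack}]
Let $\e=\e^\circ(1,1)$ with $\e^\circ\in E_j$ and $j<N$. Let $X_{\e^\circ}(x)$ and $q_{\e^\circ,1}(x)$ be the values obtained by replacing $X_\e$ with $x$. Then
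\[
u_\e(x)=q_{\e^\circ,1}(x)\,u_{\e^\circ}\big(X_{\e^\circ}(x)\big).
\]
We have $X_{\e^\circ}(x)\le X_{\e^\circ}+(x-X_\e)_+$ and $a_{j+1}\le a_j/\kappa$. Using this in both environments gives, for $y\ge0$,
\begin{equation}\label{Up}
\omega_{j+1}(y)\le b\,\E\,\omega_j(y/\kappa+R).
\end{equation}
Here $R\ge0$ depends only on the two noises in $\e^\circ$, and all its moments are uniformly bounded by Proposition~\ref{PropReg}(i).

In the other direction, fix $L\ge0$. Consider the event that, in both environments, the other children in branch $1$ have values at least $m_{j+1}+L'a_{j+1}$, and all children in the other branches have values at most $m_{j+1}$. By Proposition~\ref{PropReg}(ii), its probability is bounded below in terms of $L'$. If $L'$ is large in terms of $L$, then on this event $q_{\e^\circ,1}(m_{j+1})\ge1/b$ and $X_{\e^\circ}(m_{j+1})\ge m_j+La_j$ in both environments. Hence
\begin{equation}\label{Down}
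\omega_{j+1}(0)\ge c_L\,\omega_j(L),\qquad c_L>0 .
\end{equation}

Let $r_j=\sup_{y\ge0}\omega_j(y)/\big((1+y)^k\omega_j(0)\big)$, so that $r_0=1$. Split \eqref{Up} according to whether $y/\kappa+R\le L$, and use \eqref{Down} with the parameters $L$ and $0$. This gives
\[
r_{j+1}\le\frac b{c_L}+\frac b{c_0}\,r_j\,\sup_{y\ge0}\frac{\E\big[(1+y/\kappa+R)^k;\ y/\kappa+R>L\big]}{(1+y)^k}.
\]
Choose $k$ with $b\kappa^{-k}/c_0\le1/4$. For large $y$, the ratio is at most $2\kappa^{-k}$ by Minkowski's inequality. For bounded $y$, it tends to zero uniformly as $L\to\infty$. So a large choice of $L$ gives $r_{j+1}\le C+r_j/2$, and $r_j$ is bounded.
\end{proof}

\end{document}
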